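\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Sf}{{\mathfrak S}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\q}{\quad}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\skn}{\par\smallskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\head}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
\begin{document}
\title[First Milnor cohomology in rank at least four]{First Milnor cohomology of hyperplane\\arrangements of rank at least four}
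\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the complex hyperplane arrangements of rank at least 4 with nontrivial monodromy on the first Milnor cohomology, assuming that no edge of codimension 2 contains three edges of dual Hesse type. They are exactly the reflection arrangements of type $G(m,m,4)$. In particular, the first Betti number of the Milnor fiber is combinatorial under this assumption, which holds for every arrangement defined over a field without a primitive cube root of unity. The main point is to show that the special members of the pencil associated with the monodromy have no nonlinear components.
\end{abstract}
\maketitle

\head{Introduction}
Let $X$ be a reduced essential arrangement of $d$ hyperplanes in $Y:=\PP^{n-1}$, with defining polynomial $f$ and Milnor fiber $F_f:=f^{-1}(1)\subset\C^n$. The monodromy invariant part of $H^1(F_f,\C)$ has dimension $d-1$. We denote the sum of the other eigenspaces by $H^1(F_f,\C)_{\ne1}$. It is a long-standing problem to decide when this is nonzero, and whether its dimension depends only on the intersection lattice.
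\sk
Papadima and Suciu \cite{PS2} gave a combinatorial formula when the edges of codimension 2 have multiplicity at most 3. Recently Xie, Yu and Zheng \cite{XYZ} proved that the eigenvalues have order at most 5 if $n\ges3$. There are many examples with $H^1(F_f,\C)_{\ne1}\ne0$ for $n=3$. For $n\ges4$, the only known ones seem to be the reflection arrangements of type $G(m,m,4)$ with $m\ges2$. These consist of the linear factors of the three terms in the identity
$$(x_0^m{-}x_1^m)(x_2^m{-}x_3^m)-(x_0^m{-}x_2^m)(x_1^m{-}x_3^m)+(x_0^m{-}x_3^m)(x_1^m{-}x_2^m)=0,
\leqno(1)$$
see \cite{PY}, \cite{MPP}, \cite{Di}. It is customary to pass to a general plane section. We stay in dimension 3 instead, since the edges of codimension 3 impose strong conditions.
\sk
We say that an edge of codimension 3 is of {\it dual Hesse type} if the hyperplanes containing it are given by $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ in suitable coordinates. Equivalently, there are nine of them, and the intersection of any two lies in exactly three. Consider the following condition:
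$$\hbox{Each edge of codimension 2 contains at most two edges of dual Hesse type.}
\leqno(2)$$
\msn
{\bf Theorem 1.} {\it Assume $n\ges4$ and condition $(2)$. Then $H^1(F_f,\C)_{\ne1}\ne0$ if and only if $n=4$ and $X$ is projectively equivalent to the arrangement of type $G(m,m,4)$ for some $m\ges2$. In this case the characteristic polynomial of the monodromy on $H^1(F_f,\C)$ is $(t-1)^{d-1}(t^2+t+1)$.}
\ms
There is no restriction on the degree or on the multiplicities of the edges. Condition (2) is combinatorial, and holds for all the $G(m,m,4)$. Any arrangement with the lattice of $G(m,m,4)$ carries a 3-net, and hence has nontrivial monodromy, see \cite{FY}, \cite{DP}. Moreover the dual Hesse arrangement can be realized only over fields containing a primitive cube root of unity. So Theorem~1 implies the following.
\msn
{\bf Corollary 1.} {\it Among the arrangements of rank at least $4$ satisfying $(2)$, the first Betti number of $F_f$ and the characteristic polynomial of the monodromy on $H^1(F_f,\C)$ are determined by the intersection lattice. This class contains all the arrangements of rank at least $4$ defined over a subfield of $\C$ which does not contain $\sqrt{-3}$.}
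\ms
For instance, the reflection arrangement of type $G_{31}$ is defined over $\Q(\sqrt{-1})$, and we recover the triviality of its monodromy on $H^1(F_f,\C)$ (see \cite{DS}) without examining its lattice.
\sk
We have not been able to remove condition (2), although we know no counterexample to the conclusion. It is used only in the proofs of Propositions (2.3) and (3.5). The problem for $n=3$ remains open.
\sk
The proof goes as follows. A nontrivial eigenvalue must have order 3, and this gives a pencil of surfaces with three special members, each of which is a union of planes of $X$ plus three times some surface. These additional surfaces are not visible in the lattice, and we have no a priori bound for their degrees. We prove that they are unions of planes. The reason is that the members of the pencil agree with cones to a high order along the edges in the base locus, and this forces various Hessians to have too many zeros.
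\sk
Several ingredients come from earlier work. For the passage from eigenvalues to elliptic pencils, see \cite{CL}. Hessians and flexes at base points were applied to pencils with completely reducible members in \cite{PY}, \cite{Yu}. The quadratic inequality (1.3.4) below is a form of the criterion in \cite{XYZ}, and the matrix behind it goes back to \cite{LY}. At the beginning and at the end of the proof we use balanced metrics together with a trace estimate at each edge of codimension 2. This method is taken from de Borbon and Panov \cite{BP}, see also \cite{DSW}, \cite{KL}.
\sk
In Section~1 we describe the eigenforms near the edges, and construct the pencil. In Section~2 we study the base points of small multiplicity. In Section~3 we determine the multiplicity of the pencil along the base lines where the contact with a cone is lowest. In Section~4 we show that the special members are unions of planes, and prove Theorem~1.

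\head{1. Eigenforms and pencils}
In this section we expand holomorphic eigenforms along the edges, and attach a pencil of surfaces to a nontrivial eigenvalue when $n=4$.
\msn
{\bf 1.1.~Eigenforms.} Assume $n\ges2$, and set $V:=\C^n$. Edges are viewed as linear subspaces of either $Y$ or $V$. The letters $H,H'$ denote hyperplanes of $X$, and $\ell_H$ is an equation of $H$. For an edge $Z$, the $m_Z$ hyperplanes containing $Z$ form an arrangement $X_Z$ in $\PP(V/Z)$.
\sk
Let $\overline F$ be a smooth equivariant projective compactification of $F_f$. Since $H^1(F_f,\C)_{\ne1}$ is pure of weight 1 (see \cite{DP}, \cite{XYZ}), it is the direct sum of $H^0(\overline F,\Omega^1)$ and its conjugate. By an {\it eigenform} we mean a nonzero eigenvector $\om\in H^0(\overline F,\Omega^1)$ of the monodromy. We regard it as a closed multivalued form on $Y\setminus X$, or on the cone over this. It is then the product of $f^{\al}$ with a rational form, where $0<\al<1$ and $\al d\in\Z$. At a general point of $H$ we can write uniquely
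$$\om=\dd(\ell_H^{\,\al_H}g)\q\hbox{with}\q\al_H\in\al+\N,\q g\,\,\hbox{holomorphic},\q g|_H\ne0.$$
We call $\al_H$ the {\it order} of $\om$ along $H$. Set
$$\rho_Z:=\prod_{H\supset Z}\ell_H^{\,\al_H},\q\mu_Z:=\sum_{H\supset Z}\al_H,\q\rho:=\prod_H\ell_H^{\,\al_H},\q\mu:=\sum_H\al_H.$$
\sk
If $n=2$, counting the zeros and poles of $\om$ gives $\sum_H(\al_H-1)\les-2$. Hence $d\ges3$ in this case. If moreover $d=3$, all the orders are $\frac13$, and $\om$ is a multiple of
$$\om_0:=\bigl(z(z-1)\bigr)^{-2/3}\dd z.
\leqno(1.1.1)$$
\msn
{\bf Lemma 1.2.} {\it Let $p\in V\setminus\{0\}$, and $Z$ be the smallest edge containing $p$. Near $p$ there is a unique decomposition
$$\om=\om_Z+\dd(\rho_Zg_Z),
\leqno(1.2.1)$$
where $g_Z$ is holomorphic, and $\om_Z$ is either zero or an eigenform of $X_Z$ whose orders are at least the $\al_H$. In the latter case $\mu_Z\in\Z$.}
\msn
{\it Proof.} Let $\xi$ be either the Euler field centered at $p$ or a constant field parallel to $Z$. It is tangent to the hyperplanes through $p$. So $\om(\xi)/\rho_Z$ is holomorphic at their general points, and hence near $p$. Expand $\om=\sum_j\om^{(j)}$ into closed forms which are homogeneous of degree $j\in\mu_Z+\Z$ around $p$. For the Euler field we have
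$$j\,\om^{(j)}=\dd\bigl(\om^{(j)}(\xi)\bigr),$$
and $\om^{(j)}(\xi)/\rho_Z$ is a homogeneous polynomial of degree $j-\mu_Z$. Summing over $j\ne0$, we get (1.2.1) with $\om_Z:=\om^{(0)}$. For degree reasons $\om^{(0)}$ is annihilated by both kinds of fields, so it descends to $\PP(V/Z)$. It is the restriction of $\om$ to the exceptional divisor of the blow-up at $p$, and is therefore holomorphic on a smooth model of the corresponding cyclic cover. The uniqueness follows by comparing degrees. This proves Lemma~(1.2).
\ms
Up to the choice of a branch, $\om_Z$ does not depend on $p$, and $(\om_Z)_{Z'}=\om_{Z'}$ for $Z'\supset Z$. We call $Z$ a {\it base edge} if $\om_Z\ne0$. Every nonzero edge contained in a base edge is a base edge. Set
$$\nu_Z:=\mu_Z+{\rm ord}_Z\,g_Z.
\leqno(1.2.2)$$
From now on $L$ and $P$ denote base edges of codimension 2 and 3 respectively. We have $m_L\ges3$ by (1.1), and say that $L$ is {\it triple} if $m_L=3$.
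\msn
{\bf 1.3.~Leading terms along the hyperplanes.} Fix $H$. We say that $L\subset H$ is {\it polar} (for $H$) if the order of $\om_L$ along $H$ is exactly $\al_H$. A triple $L$ is always polar by (1.1). Let $k_H$ be the number of polar edges, and $\ell_L$ be an equation of $L$ on $H$.
\sk
Write $\om=\dd(\rho g)$ at the general points of $H$. The function $g|_H$ is single-valued and homogeneous of degree $-\mu$. By (1.2.1), it has a pole of order exactly $\mu_L$ along each polar $L$, and no other poles. Thus
$$g|_H=q_H\Big/\prod_{L\,\rm polar}\ell_L^{\,\mu_L},$$
where $q_H\ne0$ is a homogeneous polynomial. Its degree is
$$\ka_H=\sum_{L\,\rm polar}\mu_L-\mu=\al_H(k_H-1)-\sum_{H\cap H'\,\rm not\,\,polar}\al_{H'}\ges0.
\leqno(1.3.1)$$
Again by (1.2.1), the zeros of $q_H$ on a polar $L$ are contained in smaller edges.
\sk
Let $P\subset H$, and $k_{H,P}$ be the number of polar edges containing $P$. Applying the same construction to $\om_P$ with the same exponents $\al_{H'}$, we get a polynomial $q_{H,P}$ on $H/P$. Near a general point of $P$ in $H$, we have
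$$u\,q_H=q_{H,P}+g_P\prod_{L\supset P,\,\,L\,\rm polar}\ell_L^{\,\mu_L}
\leqno(1.3.2)$$
with $u$ a unit. If $k_{H,P}=0$, then $q_{H,P}=0$ for degree reasons, and the order of $\om_P$ along $H$ is larger than $\al_H$. Otherwise $q_{H,P}$ is prime to the $\ell_L$ in (1.3.2), and has degree
$$\ka_{H,P}=\sum_{L\supset P,\,\,L\,\rm polar}\mu_L-\mu_P=\al_H(k_{H,P}-1)-\sum_{\substack{H'\supset P\\H\cap H'\,\rm not\,\,polar}}\al_{H'}.
\leqno(1.3.3)$$
In this case $k_{H,P}\ges2$, since $\mu_P>\mu_L$.
\sk
For real numbers $w_H$, set $w_L:=\sum_{H\supset L}w_H$. We then have
$$\Bigl(\sum_Hw_H\Bigr)^2\les\sum_Lw_L^2.
\leqno(1.3.4)$$
Indeed, write $H\sim H'$ if $H\ne H'$ and $H\cap H'$ is not a base edge. By (1.3.1), the difference of the two sides is at least
$$\sum_H(k_H-1)w_H^2-\sum_{H\sim H'}w_Hw_{H'}\ges\frac12\sum_{H\sim H'}\al_H\al_{H'}\Bigl(\frac{w_H}{\al_H}-\frac{w_{H'}}{\al_{H'}}\Bigr)^2,$$
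where the sums are over ordered pairs.
\msn
{\bf 1.4.~Balanced metrics.} Consider finitely many planes $T\subset\PP^3$ with weights $w_T>0$ of sum $w$. Assume that, for $r=1,2,3$, the planes containing any given linear subspace of codimension $r$ have total weight less than $rw/4$. Then there is a Hermitian metric on $\C^4$ such that
$$\sum_Tw_T\pi_T=\frac w4\,{\rm id},
\leqno(1.4.1)$$
where $\pi_T$ is the orthogonal projection to the normal line of $T$. This is a case of the Kempf--Ness theorem, see \cite[Section 2]{BP}. We will combine it with the inequality $\tr\,M^2\ges(\tr\,M)^2/r$ for a Hermitian operator $M$ of rank at most $r$.
\msn
{\bf Proposition 1.5.} {\it If $n=4$, every eigenform has $\al=\frac13$.}
\msn
{\it Proof.} By (1.1) it is enough to find a triple base line. Assume $m_L\ges4$ for all $L$. Take a point lying on $a>0$ planes of $X$, and put $b:=d-a>0$. Apply (1.3.4) with $w_H=1$ for these $a$ planes and $w_H=a/b$ for the others. The base lines through the point contribute at most $\frac43\sum m_L(m_L-1)\les\frac43a^2$. Any other base line lies in at most one of the $a$ planes and in $s\ges3$ of the $b$ planes, so that
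$$w_L^2\les(1+sa/b)^2\les\tfrac16(1+3a/b)^2s(s-1).$$
Hence $4a^2\les\frac43a^2+\frac16(b+3a)^2$, which means $a\les b$.
\sk
Thus each point lies in at most $d/2$ planes, each line lies in fewer, and $d>4$. So (1.4) applies with all the weights equal to 1. Using (1.3.4) once more, we get
$$\frac{d^2}4-d=\sum_{H\ne H'}\tr\,\pi_H\pi_{H'}\ges\sum_L\Bigl(\frac{m_L^2}2-m_L\Bigr)\ges\sum_L\frac{m_L^2}4\ges\frac{d^2}4.$$
This contradiction proves Proposition~(1.5).
\msn
{\bf 1.6.~The pencil.} Assume $n=4$ and $r:=\dim H^0(\overline F,\Omega^1)>0$. By Proposition~(1.5), the monodromy acts on this space by a primitive cube root of unity $\zeta$. So the Albanese variety of $\overline F$ is $E^r$ with $E=\C/\Z[\zeta]$. Choose a surjective homomorphism $E^r\to E$, and let $\overline F\to C\to E$ be the Stein factorization. The monodromy acts on $C$ with order 3, and the quotient is $\PP^1$. If there are $a$ and $b$ branch points of the two possible types, the two eigenspaces of $H^0(C,\Omega^1)$ have dimensions $(a+2b)/3-1$ and $(2a+b)/3-1$. Exactly one of these vanishes, so $C$ is elliptic with three branch points.
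\sk
We thus get a pencil $\vp:Y\dashrightarrow\PP^1$ with irreducible general member, such that $\om:=\vp^*\om_0$ is an eigenform. Let $e$ be its degree, and $\Phi_0,\Phi_1,\Phi_2$ be the {\it special members}, lying over $0,1,\infty$. Comparing the local monodromies, we obtain the following:
$$\vcenter{\hsize=.85\hsize\noindent Each plane $H$ of $X$ occurs in a special member with multiplicity $3\al_H\equiv1$ mod $3$. The other components of the special members have multiplicities divisible by 3.}
\leqno(1.6.1)$$
\sk
Let $\Yt$ be obtained by blowing up the base points $P$, and then the proper transforms of the base lines $L$, which are disjoint. Denote the exceptional divisors on $\Yt$ by $E_P$ and $E_L=L\times\PP(V/L)$. Applying (1.2.1) to $\om$, $\om_P$ and $\om_L$ in turn, we see that $\om$ has a holomorphic primitive near each point of the normalization of $\Yt$ in $F_f$. So the map to $C$ extends, and $\vp$ is a morphism on $\Yt$. Its restriction to $E_L$ comes from a map $\vp_L:\PP(V/L)\to\PP^1$ with $\vp_L^*\om_0=\om_L$. Its restriction $\vp_P$ to $E_P$ satisfies $\vp_P^*\om_0=\om_P$. These maps are not constant.
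\sk
It follows that the base locus of the pencil is the union of the base lines, and all the members have the same multiplicities $n_L=\deg\vp_L$ along $L$ and $n_P$ at $P$. We have
$$\sum_Ln_L^2=e^2,\q\sum_{L\ni P}n_L^2=n_P^2,\q n_P<e.
\leqno(1.6.2)$$
The last inequality holds since the planes of $X$ do not all contain $P$.

\head{2. Base points of small multiplicity}
In this section we show that the polynomials $q_H$ split into linear factors if $\al_H=\frac13$, and deduce a description of the base points with $\nu_P\les5$ on the triple base lines.
\ms
An eigenform of a line arrangement will be called {\it of reduced type} if it is a multiple of the pull-back of $\om_0$ by a pencil with irreducible general member, whose members over $0,1,\infty$ are reduced and have the arrangement as their union. For such a form, all the orders are $\frac13$, every base point on a line $H$ is polar, and $\ka_H=0$.
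\msn
{\bf Lemma 2.1.} {\it Assume $n=3$, $d\les12$, and $X$ is not the dual Hesse arrangement. Then any eigenform with $\al=\frac13$ is of reduced type.}
\msn
{\it Proof.} The numbers $d$ and $m_L$ are divisible by 3, and $d^2\les\sum_Lm_L^2$ by (1.3.4). A point of multiplicity $d-3$ gives $d^2\les(d-3)^2+3\cdot9$, that is, $d\les6$. If $d=12$, two points of multiplicity 6 would give $144\les2\cdot36+5\cdot9$, since at most one line avoids both. So the points with multiplicity divisible by 3 are all triple, with at most one exception, which has multiplicity 6 and requires $d=12$.
\sk
Consider the colorings of the lines by $\F_3$ with the following property: at each point where different colors meet, the numbers of lines of the three colors are congruent mod 3. They form a vector space of dimension $1+\beta_3$, and
$$\dim H^1(F_f,\C)_{\zeta}\les\beta_3
\leqno(2.1.1)$$
for a primitive cube root of unity $\zeta$, see \cite[Theorem 11.3]{PS1} and \cite[Lemma 3.1]{PS2}. In particular there is a non-constant coloring.
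\sk
For any such coloring, the three congruent numbers are in fact equal. This needs a proof only at the exceptional point. If two colors meet there, we count along a line of each of these colors through the point, and find that the six remaining lines consist of two of each color. Counting along these six lines then shows that each color is used four times in all, and the claim follows. In every case each color is therefore used $d/3$ times.
\sk
Assume $\beta_3\ges2$. Two colorings which are independent modulo constants define a map from the set of lines to $\F_3^2$. Its composition with any nonzero linear form is equidistributed, and hence so is the map itself. Then $d=9$, any two lines are separated by a coloring, and all the intersection points are triple. This case was excluded, so $\beta_3=1$.
\sk
Blow up the points where different colors meet. The three color classes become disjoint linearly equivalent divisors. Hence there is a morphism to $\PP^1$ with connected fibers such that each class is a sum of $s$ reduced fibers for some $s\ges1$. Pulling back the cohomology of the complement of $3s$ points in $\PP^1$, we get $3s-2\les\dim H^1(F_f,\C)_{\zeta}\les1$. So $s=1$, and the eigenspace is spanned by the pull-back of $\om_0$. This proves Lemma~(2.1).
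\ms
The next estimate will be used for curves and for surfaces. Let $N=2$ or $3$, and take affine coordinates $(x,y)$ or $(x,y,t)$ on $\PP^N$. Set $Z:=\{x=y=0\}$, where $x$ is general among the linear forms vanishing on $Z$. On the blow-up along $Z$ we use the coordinate $z:=y/x$.
\msn
{\bf Lemma 2.2.} {\it Let $D$ be an effective divisor on $\PP^N$, and $\nu\ges1$. Assume that, over a general point of $Z$, the proper transform of $D$ is locally defined by functions $w$ with
$$w\equiv w_0(z)\mod x^{\nu},\q w_0\ne0.$$
Let $G$ be the reduced union of the nonlinear components of $D$, and $c_Z$ be its multiplicity along $Z$. Then the intersection number of $G$ with its Hessian along $Z$ is at least
$$c_Z(3c_Z+\nu-4)\,\,\,\hbox{if}\,\,\,N=2,\q\q c_Z(4c_Z+2\nu-4)\,\,\,\hbox{if}\,\,\,N=3.$$}
\skn
{\it Proof.} Let $g=x^{c_Z}\tilde g$ be an equation of $G$. Near a general point of $Z$, the hypersurface $G$ consists of $c_Z$ Puiseux sheets $y=xz$ with $z=z_0+O(x^{\sigma})$. Here $z_0$ is a root of $w_0$, and $\sigma>0$ is the exact order of $z-z_0$ in $x$. Let $\delta\ges0$ be the order of $\tilde g_z$ on the sheet.
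\sk
Locally we have $w=u(z-z_0)^a\prod_i\tilde g_i^{\,a_i}$ with $u$ a unit, $\tilde g=\prod_i\tilde g_i$ and $a_i>0$. So $\tilde g\,xw_x/w$ is holomorphic, and equals $a_ix\tilde g_x$ on $\tilde g_i=0$. It is divisible by $x^{\nu}$ by the hypothesis. Since $x\tilde g_x=-\tilde g_z\,xz_x$ on the sheet, this gives
$$\delta+\sigma\ges\nu.$$
Up to a nonzero constant, the restriction of the Hessian to the sheet is $g_y^3\,y_{xx}$ for $N=2$, and $g_y^4(y_{xx}y_{tt}-y_{xt}^2)$ for $N=3$. The order of $g_y$ is $c_Z-1+\delta$, and those of $y_{xx},y_{xt},y_{tt}$ are at least $\sigma-1,\sigma,\sigma+1$. So the order of the Hessian is at least $3c_Z+\nu-4$ or $4c_Z+2\nu-4$ respectively. Summing over the sheets, we get Lemma~(2.2).
\ms
From here until (4.3), we keep the notation and assumptions of (1.6), and assume condition~(2).
\msn
{\bf Proposition 2.3.} {\it If $\al_H=\frac13$, then $q_H$ is a product of linear forms.}
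\msn
{\it Proof.} Assume that the reduced union $G$ of the nonlinear components of $\{q_H=0\}$ has degree $c>0$. Write $k=k_H$ and $k_P=k_{H,P}$. Below $P$ runs over the points of $G$ lying on polar lines, and $c_P$ is the multiplicity of $G$ at $P$. These are base points by (1.3). By (1.3.2), the initial form of $q_H$ at $P$ is proportional to $q_{H,P}$, so the polar lines are transversal to the tangent cone of $G$. By Bezout's theorem, (1.3.1) and (1.3.3), we get
$$\sum_Pc_Pk_P=ck,\q3c\les k-1,\q3c_P\les k_P-1.
\leqno(2.3.1)$$
The last term of (1.3.2) has order at least $\ka_{H,P}+\mu_P$. So Lemma~(2.2) applies with $\nu=\mu_P$. The Hessian of $G$ has degree $3(c-2)$, and contains no component of $G$. Hence
$$\sum_PA_P\les c(c-2)\q\hbox{with}\q A_P:=\tfrac13c_P(3c_P+\mu_P-4).
\leqno(2.3.2)$$
\sk
Since $\ka_{H,P}>0$, the form $\om_P$ is not of reduced type. By Lemma~(2.1), either $m_P\ges15$ or $P$ is of dual Hesse type. In the first case $\mu_P\ges5$, and we set $B_P:=k_P(k_P-1)$. In the second case $k_P=4$, $c_P=1$, $\mu_P\ges3$, and we set $B_P:=k_P(k_P-1)+12=24$. In both cases (2.3.1) implies
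$$A_PB_P\ges c_P^2k_P^2.$$
By condition (2), there are at most $2k/4$ points of the second kind. Counting pairs of polar lines, we get $\sum_PB_P\les k(k-1)+6k$. The Cauchy--Schwarz inequality now gives
$$c^2k^2\les c(c-2)\,k(k+5),$$
that is, $2k+10\les5c$. This is incompatible with $3c\les k-1$, and Proposition~(2.3) follows.
\ms
We say that $P$ is {\it small} if $m_P\les15$ and $\om_P$ is of reduced type.
\msn
{\bf Corollary 2.4.} {\it Let $P$ be a base point on a triple base line. If $P$ is neither small nor of dual Hesse type, then $\nu_P\ges6$.}
\msn
{\it Proof.} Assume $\nu_P\les5$. By Lemma~(2.1), we have $m_P=15$, $\al_H=\frac13$ for all $H\ni P$, and $g_P$ is a unit. We will show that $\om_P$ is of reduced type. Only planes and lines through $P$ are considered below.
\sk
If $q_{H,P}\ne0$, it is the product of the linear factors of $q_H$ vanishing at $P$ (up to a constant) by Proposition~(2.3). Then it divides $g_P|_H$ by (1.3.2). So every $q_{H,P}$ is constant.
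\sk
Suppose $q_{H,P}=0$. The base lines in $H$ are not polar, and hence have multiplicities at least 6. There are at least two of them by (1.3.1) applied to $\om_P$. Since 14 is not a sum of two or more of the numbers $5,8,11,\dots$, there is $H'$ such that $H\cap H'$ is not a base line. The order of $\om_P$ along $H$ is larger than $\al_H$, so $q_{H',P}$ vanishes on $H\cap H'$ by (1.2.1). Thus $q_{H',P}=0$, and $H'$ contains two more base lines of multiplicities at least 6. But four such lines require at least $24-6>15$ planes.
\sk
So the $q_{H,P}$ are nonzero constants. If $H$ contained a base line which is not polar, then (1.3.3) would give $k_{H,P}\ges6$, and hence $m_P\ges1+5+12$. It follows that
$$\sum_{P\in L\subset H}m_L=m_P\q\hbox{for all}\,\,\,H\ni P.$$
This means that the proper transform $B$ of $X_P$ on $E_P$ has intersection number zero with each of its components. These components occur with multiplicity 1 in fibers of $\vp_P$. By Zariski's lemma, $B$ is a sum of $s$ reduced fibers of the map $\vp'_P:E_P\to\PP^1$ with connected fibers given by the Stein factorization of $\vp_P$. The triple base line shows that $s$ divides 3.
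\sk
The form $\om_P$ is the pull-back by $\vp'_P$ of a form $\om'$ on $\PP^1$, which is ramified at three or more points as in (1.1). The fiber over such a point is either contained in $B$ or divisible by 3. At most one fiber is divisible by 3, since the general one is irreducible. Hence $s=3$. The orders of $\om'$ at these three points are $\frac13$, and the sum of all its orders is an integer, so there is no fourth ramification point. Thus $\om'$ is a multiple of $\om_0$. This finishes the proof of Corollary~(2.4).

\head{3. Active lines}
In this section we prove that $n_L=1$ for every base line with $\nu_L=1$.
\msn
{\bf 3.1.~First order terms.} Let $L$ be a triple base line, so that $\mu_L=1$. Fix a branch of $\om_L$, and set
$$h_L:=g_L|_L.$$
This is a single-valued function on the cone over $L$, homogeneous of degree $-1$, and holomorphic outside the base points. Let $P\in L$, and $t$ be a linear form on $L$ vanishing at $P$. The same construction applied to $\om_P$ gives a function $\gamma_{L,P}/t$ with $\gamma_{L,P}\in\C$. By (1.2.1) we have near $P$
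$$h_L=\gamma_{L,P}/t+O(t^{\nu_P-1}).
\leqno(3.1.1)$$
We call a base line {\it active} if $\nu_L=1$, that is, if it is triple and $h_L\ne0$. The other base lines have $\nu_L\ges2$. Set
$$\delta_{L,P}:=\begin{cases}\nu_P-4&\hbox{if}\,\,\,\gamma_{L,P}\ne0,\\2\nu_P-4&\hbox{if}\,\,\,\gamma_{L,P}=0.\end{cases}$$
\msn
{\bf Lemma 3.2.} {\it If $L$ is active, then $\sum_{P\in L}\delta_{L,P}\les-6$.}
\msn
{\it Proof.} The function $\psi:=1/h_L$ is a rational section of $\Oc_L(1)$, so $\psi''/\psi$ is a rational quadratic differential on $L\cong\PP^1$. It is nonzero. Indeed, otherwise $h_L$ would have one pole and no zeros, whereas $L$ contains at least two base points (since $X$ is essential), and each is a pole or a zero by (3.1.1).
\sk
Let $j$ be the number of poles of $h_L$. There are $j-1$ zeros counted with multiplicity. By (3.1.1), the number of distinct zeros is at most
$$j-1-\sum_{\gamma_{L,P}=0}(\nu_P-2).$$
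The poles of $\psi''/\psi$ are among these zeros, and are at most double. If $\gamma_{L,P}\ne0$, then $\psi=\gamma_{L,P}^{-1}\,t\,(1+O(t^{\nu_P}))$, so $\psi''/\psi$ has order at least $\nu_P-2\ges0$ at $P$. Since a quadratic differential has degree $-4$, we get
$$\sum_{\gamma_{L,P}\ne0}(\nu_P-2)\les2j-6-2\sum_{\gamma_{L,P}=0}(\nu_P-2).$$
This is the assertion of Lemma~(3.2).
\msn
{\bf Lemma 3.3.} {\it Let $P$ be a small point on an active line $L$, and $a_P$ be the number of active lines through $P$. Then}
$$a_P/\mu_P-1\ges-\tfrac12\,\delta_{L,P}.
\leqno(3.3.1)$$
\skn
{\it Proof.} We have $\mu_P\in\{2,3,4,5\}$ and $\nu_P\ges\mu_P$. For $H\ni P$, write $\om_P=\dd(\ell_H^{1/3}g)$ along $H$, and put $\psi:=(g|_H)^3$. This is a rational section of $\Oc(-1)$ on $\PP(H/P)$, with a simple pole at each base line $L'$ and no other poles. So $\psi^2$ is a rational 1-form. In a linear coordinate $y$ centered at $L'$, the decomposition (1.2.1) for $\om_P$ gives
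$$\psi=y^{-1}\bigl(a+y^{\mu_{L'}}b(y)\bigr)^3,\q a\ne0,$$
where $b(0)$ is a nonzero multiple of $\gamma_{L',P}$ if $L'$ is triple. Thus $\psi^2$ has a nonzero residue at $L'$ exactly when $L'$ belongs to the set $\Sigma$ of triple base lines through $P$ with $\gamma_{L',P}\ne0$. The members of $\Sigma$ are active. By the residue theorem, a plane of $X$ containing one of them contains another.
\sk
If $\mu_P=2$, then $\psi$ has exactly two poles, and both residues of $\psi^2$ are nonzero. So $\gamma_{L,P}=0$ implies $\mu_P\ges3$ and $\delta_{L,P}\ges2$, and (3.3.1) is clear in this case.
\sk
If $L\in\Sigma$, the three planes through $L$ show that $|\Sigma|\ges4$. For $\mu_P=3$ we even have $|\Sigma|\ges5$. Indeed, all the base lines through $P$ are then triple by the proof of Lemma~(2.1). They form a Latin square of order 3, and $|\Sigma|=4$ would give a subsquare of order 2, which does not exist. In each of the four cases we get $a_P/\mu_P-1\ges2-\mu_P/2$. This proves Lemma~(3.3).
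\msn
{\bf Proposition 3.4.} {\it The planes of $X$ which contain an active line do not all belong to one special member.}
\msn
{\it Proof.} Assume they all belong to $\Phi_0$. Since the general member is irreducible, $\Phi_1$ and $\Phi_2$ are not both divisible by 3. So by (1.6.1) we can choose a plane $H$ of $X$ in $\Phi_1\cup\Phi_2$, and we take one with $\al_H$ minimal.
\sk
Every line $H\cap H'$ lies in a second plane of $X$ belonging to $\Phi_1\cup\Phi_2$. This is clear if the line is not in the base locus. For a base line $L$, it holds since each special member has $n_L$ mod 3 planes of $X$ through $L$. Let $k:=k_H$, and $k'$ be the number of lines $H\cap H'$ which are not polar. By the minimality of $\al_H$ and (1.3.1), we get
$$\al_Hk'+\ka_H\les\al_H(k-1),\q\q\nu_L\ges\max\bigl(2,\,2\al_H+\tfrac13\bigr)\q(L\subset H).
\leqno(3.4.1)$$
\sk
Write $\om=\dd(\ell_H^{\,\al_H}g)$, and consider the multivalued homogeneous function of degree 1
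$$\psi:=(g|_H)^{-1/\al_H}={\rm const}\cdot\prod_{L\,\rm polar}\ell_L\cdot\Bigl(q_H\prod_{H\cap H'\,\rm not\,\,polar}\ell_{H'}^{\,\al_{H'}}\Bigr)^{-1/\al_H}.$$
Let $D\subset H$ be the zero set of the expression in parentheses. By (1.3.2--3), it meets the polar lines exactly in the finite set $\Sigma$ of the base points lying on them. In affine coordinates $(y,t)$ on $H$, set
$$\Theta:=(\psi_{yy}\psi_{tt}-\psi_{yt}^2)/\psi^2.$$
This defines a rational section of $(\Omega^2_H)^{\otimes2}\cong\Oc_H(-6)$.
\sk
We claim that $\Theta\ne0$. Otherwise the graph of $\psi$ is developable, so a general point of $H$ lies on a line along which $\psi$ is a linear form. Such a line meets $D$, and can do so only in $\Sigma$. Hence the general line through some point $P\in\Sigma$ has this property, and $D$ is a union of lines through $P$. A polar line through $P$ contains a second point of $\Sigma\subset D$, and must then be a component of $D$. This is impossible, and the claim follows.
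\sk
Along a polar line $L=\{y=0\}$, we have $\psi={\rm const}\cdot y\,(1+O(y^{\nu_L}))$ by (1.2.1). So $\Theta$ vanishes there to order at least $2\nu_L-2$. Its poles lie on $D$. By direct differentiation, their orders are at most 2 along the linear components, and at most 3 along the others. Using (3.4.1), we obtain
$$\sum_{L\,\rm polar}(2\nu_L-2)\les2k'+3\ka_H-6<\max(2,3\al_H)\,k.$$
However, either $\al_H=\frac13$ or $\al_H\ges\frac43$, and in both cases (3.4.1) gives $2\nu_L-2\ges\max(2,3\al_H)$. This contradiction proves Proposition~(3.4).
\msn
{\bf Proposition 3.5.} {\it If $L$ is active, then $n_L=1$.}
\msn
{\it Proof.} Let $S\subset\Yt$ be the fiber over a general point $s\in\PP^1$. It is a smooth connected surface. For an active line $L$, we have $S\cap E_L=L\times\vp_L^{-1}(s)$. If $L$ contains $j_L$ base points, each component $\Lambda$ of this curve satisfies
$$\Lambda^2=E_L\cdot\Lambda=1-j_L\q\hbox{on}\,\,\,S.$$
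For a small point $P$, the map $\vp_P$ factors through the pencil $\vp'_P$ of degree $\mu_P$ defining $\om_P$. So $S\cap E_P$ is a disjoint union of general fibers $K$ of $\vp'_P$, and $K^2=-\mu_P$. If $P\in L$ with $L$ active, then $\vp'_P$ induces an isomorphism
$$\PP(V/L)=E_L\cap E_P\buildrel\sim\over\longrightarrow\PP^1.
\leqno(3.5.1)$$
Hence $K$ meets exactly one component of $S\cap E_L$, transversally at one point.
\sk
Let $\Gamma$ be the following effective $\Q$-divisor on $S$, where $a_P$ is the number of active lines through $P$:
$$\Gamma:=\sum_{L\,\rm active}E_L|_S+\sum_{P\,\rm small}\frac{a_P}{\mu_P}\,E_P|_S.$$
We have $\Gamma\cdot K=0$, and
$$\Gamma\cdot\Lambda=1+\sum_{P\in L}\varepsilon_P\q\hbox{with}\q\varepsilon_P:=\begin{cases}a_P/\mu_P-1&\hbox{if $P$ is small},\\-1&\hbox{otherwise}.\end{cases}$$
The inequality $\varepsilon_P\ges-\frac12\delta_{L,P}$ holds for small $P$ by Lemma~(3.3), and is clear if $\nu_P\ges6$. By Corollary~(2.4), the remaining points are of dual Hesse type. They have $\nu_P\ges3$, and hence $\varepsilon_P\ges-\frac12\delta_{L,P}-\frac32$. There are at most two of them on $L$ by condition (2). So Lemma~(3.2) gives
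$$\Gamma\cdot\Lambda\ges1+3-2\cdot\tfrac32>0.$$
Every connected component of $\Gamma$ therefore has positive self-intersection. By the Hodge index theorem, $\Gamma$ is connected.
\sk
If two active lines $L,L'$ meet at a small point, (3.5.1) gives an isomorphism $\PP(V/L)\cong\PP(V/L')$. It is compatible with $\vp_L,\vp_{L'}$, and sends the three points of $X_L$ to those of $X_{L'}$. Since $\Gamma$ is connected, any two active lines are joined by a chain of such isomorphisms. Moreover the closed chains at $L$ form a group $\Delta\subset\Sf_3$ of automorphisms of $\vp_L$ which is transitive on $\vp_L^{-1}(s)$. Thus $n_L=|\Delta|$.
\sk
The group $\Delta$ preserves the cubic differential $\om_L^3=\vp_L^*\om_0^3$, whereas a transposition changes its sign by (1.1.1). So $n_L$ is 1 or 3. If $n_L=3$, then $\Delta$ permutes the points of $X_L$ transitively, and the three planes through $L$ belong to one special member. Following the chains, we see that this member is the same for all the active lines. This contradicts Proposition~(3.4), and finishes the proof of Proposition~(3.5).

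\head{4. Classification}
In this section we show that the special members are unions of planes, identify the arrangement, and prove Theorem~1.
\msn
{\bf Proposition 4.1.} {\it All the components of the special members are planes.}
\msn
{\it Proof.} Assume that the reduced union $G$ of the nonlinear components of some $\Phi_i$ has degree $c>0$, and let $c_L$ be its multiplicity along $L$. If $L$ is active, then $\Phi_0+\Phi_1+\Phi_2$ has multiplicity 3 along $L$ by Proposition~(3.5). This is accounted for by the three planes of $X$ through $L$, so $c_L=0$.
\sk
If $L$ is not active, then $\vp$ and $\vp_L$ agree modulo the square of the ideal of $E_L$ over a general point of $L$. Indeed, it is enough to check this at a general point of $E_L$. There a primitive of $\om_0$ serves as a coordinate on $\PP^1$, and the assertion follows from (1.2.1). So Lemma~(2.2) applies with $\nu=2$, and $G$ meets its Hessian along $L$ with multiplicity at least $4c_L^2$.
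\sk
On the proper transform of a general plane, $G$ cuts out a part of a fiber of $\vp$. Hence $c^2\les\sum_Lc_L^2$ by Zariski's lemma, and
$$\sum_L4c_L^2>c\,(4c-8).$$
By Bezout's theorem, the Hessian vanishes on a component $T$ of $G$. So $T$ is developable, that is, a cone or the tangent surface of a non-planar curve.
\sk
A general ruling of $T$ meets the other members of the pencil, and hence the base locus. It cannot meet a base line $L$ at a moving point. Indeed, otherwise the projection from $L$ would have zero differential on $T$, and $T$ would be a plane. So $T$ is a cone, and its general ruling meets the base locus only at the vertex. The vertex $P$ is a base point, since over the other points of $L$ the map $\vp$ is given by $\vp_L$, and the rulings would lie in finitely many planes through $L$. The proper transform of the general ruling is contracted by $\vp$, and therefore $e=n_P$. This contradicts (1.6.2), and Proposition~(4.1) follows.
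\msn
{\bf Proposition 4.2.} {\it The special members are reduced with union $X$, and $X$ is the reflection arrangement of type $G(m,m,4)$ for some $m\ges2$.}
\msn
{\it Proof.} Give each plane $T$ in $\Phi_0+\Phi_1+\Phi_2$ its multiplicity $w_T$ as weight. The total weight is $3e$. We first check the hypothesis of (1.4). Let $P$ be a base point. A base line not containing $P$ lies in only one plane through $P$. So, for two of the special members, all the planes through this line avoid $P$. Counting pairs of such planes and using (1.6.2), we get
$$e^2-n_P^2\les3(e-n_P)^2,\q\hbox{and hence}\q n_P\les e/2.$$
A point outside the base locus lies in only one member, and each base line contains a base point. So the planes through any point have weight at most $3e/2$, and those through any line have strictly smaller weight. Finally $w_T\les n_L\les e/2$ for any base line $L\subset T$. Thus (1.4) applies.
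\sk
Set $M_i:=\sum_{T\subset\Phi_i}w_T\pi_T$, and let $M_{i,L}$ be the part of this sum with $T\supset L$. These operators are positive semidefinite with traces $e$ and $n_L$. By (1.4.1) we have
$$\sum_{i\ne j}\tr\,M_iM_j=\tfrac94e^2-\sum_i\tr\,M_i^2\les\tfrac32e^2.
\leqno(4.2.1)$$
Since $M_L:=\sum_iM_{i,L}$ has rank 2, we also have
$$\sum_{i\ne j}\tr\,M_{i,L}M_{j,L}=\tr\,M_L^2-\sum_i\tr\,M_{i,L}^2\ges\tfrac92n_L^2-3n_L^2=\tfrac32n_L^2.
\leqno(4.2.2)$$
Two planes in different members meet in a base line, so the left-hand side of (4.2.1) is the sum over $L$ of that of (4.2.2). By (1.6.2), equality holds everywhere. Hence each $M_{i,L}$ has rank 1, and $M_L$ is scalar on its image.
\sk
The first property says that each base line lies in exactly one plane of each special member, and that these three planes have the same multiplicity. So all the $w_T$ are equal. They are equal to 1 since the general member is irreducible, and all these planes belong to $X$ by (1.6.1).
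\sk
The second property says that the three planes through $L$ have unit normal vectors with sum zero. So the orthogonal reflection of order 2 in any one of them exchanges the other two. Let $s_H$ be this reflection for $H$. If $H\subset\Phi_0$, then $s_H$ exchanges the planes of $\Phi_1$ with those of $\Phi_2$. It preserves $\Phi_0$, whose planes are the $s_{H'}(H'')$ with $H'\subset\Phi_1$, $H''\subset\Phi_2$, or vice versa. The same holds for the other two members.
\sk
The group $W$ generated by the $s_H$ therefore permutes the planes of $X$ transitively, and maps onto $\Sf_3$. The normal vectors span $V$, and those from different members are not orthogonal. So $W$ is irreducible, and an element preserving every plane is a scalar with determinant $\pm1$. Thus $W$ is a finite reflection group generated by one conjugacy class of reflections of order 2. By the Shephard--Todd classification, it is one of
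$$\Sf_5,\q G_{29},\q G_{30},\q G_{31},\q G(m,m,4)\,\,\,(m\ges2).$$
The first four have no composition factor of order 3 (see \cite{LT}), and cannot map onto $\Sf_3$. Since the reflections of $G(m,m,4)$ are all conjugate, Proposition~(4.2) follows.
\msn
{\bf 4.3.~Proof of Theorem 1.} Assume first $n=4$. If $H^1(F_f,\C)_{\ne1}\ne0$, then $X$ is of type $G(m,m,4)$ by (1.6) and Proposition~(4.2). Conversely, for this arrangement the pull-back of $\om_0$ by the pencil (1) is an eigenform, so $r\ges1$ in (1.6). If $r\ges2$, the homomorphisms $E^r\to E$ would give infinitely many forms $\vp^*\om_0$, no two of them proportional. By Proposition~(4.2), each of these is determined up to a constant by a partition of $X$ into three parts, and this is a contradiction. So $r=1$, and we get the characteristic polynomial in Theorem~1.
\sk
Assume now $n\ges5$ and $H^1(F_f,\C)_{\ne1}\ne0$. The section of $X$ by a general $\PP^3$ has the same poset of edges up to codimension 3, and satisfies condition (2). By the Lefschetz theorem it has the same first Milnor cohomology, so it is of type $G(m,m,4)$. Let $\eta$ be a primitive $m$th root of unity. All the planes of this section are obtained from the four defined by
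$$x_0-x_1,\q x_0-\eta x_1,\q x_1-x_2,\q x_2-x_3$$
by repeatedly adding a plane which contains the intersection of two earlier ones. The same then holds for the hyperplanes of $X$, so their equations span a space of dimension at most 4. This is impossible, since $X$ is essential. The proof of Theorem~1 is complete.
\msn
{\bf Remark.} The dual Hesse arrangement is the only exception in Lemma~(2.1), since its eigenforms make up a space of dimension 2. A general one has $\ka_H=1$ on every line, while the sum of its orders is only 3. Such a base point contributes too little to (2.3.2) and to the inequality in Lemma~(3.2). This is why condition (2) enters our argument.

\end{document}
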